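# ℓ₁ regression below the ε⁻² sampling barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Input-sparsity algorithms for (1+ε)-approximate ℓ₁ regression sample about d/ε² rows and solve the sampled problem. This sample size is optimal for sparsification. We show that it is not needed for optimization. For every fixed δ>0, the problem reduces in time Õ(nnz(A)+d^ω), plus the time to write the instances, to polylogarithmically many ℓ₁ instances with Õ(d/ε^{1+δ}) rows. This gives running time Õ(nnz(A)+d^{2.5}+d²/ε^{1+δ}), and Õ(nnz(A)+d^{9/4+δ}/ε) when ε≥d^{-1/4}. We also show that the exponent 1 of 1/ε is optimal for the memory of algorithms that make polylogarithmically many passes.

## 1. Introduction

Let A∈ℝ^{n×d} have rows a₁ᵀ,…,aₙᵀ, let b∈ℝⁿ, and let 0<ε≤1/2. Write f(x)=‖Ax−b‖₁ and OPT=min f. We want x with f(x)≤(1+ε)OPT.

As in [DLS18], we assume that A has full column rank and count operations on real numbers. Zero rows only add a constant to f, so we delete them. Put N=max(n/ε,N₀), where N₀ is a large constant. "With high probability" (whp) means with probability at least 1−N^{-c}, for any desired constant c. The notation Õ hides powers of log N. In statements with a fixed δ, the power may depend on δ.

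### Previous results

Durfee, Lai and Sawlani [DLS18] combined Lewis weight sampling [CP15] with accelerated stochastic gradient descent. Their main theorem gives time Õ(nnz(A)+d^{2.5}/ε²).

The best bounds we know of also sample Õ(d/ε²) rows by Lewis weights, and then apply an interior point method. They are:

- Õ(nnz(A)+d^{2.5}+d²/ε²), using van den Brand, Lee, Liu, Saranurak, Sidford, Song and Wang [BLL+21].
- Õ(nnz(A)+d^{2.5}+s·d^{1.5}/ε²) when each row has at most s nonzeros, using Lee and Sidford [LS15].
- Õ(nnz(A)+(d/ε²)^{ω₀}), using Cohen, Lee and Song [CLS19].

Here ω₀=max{13/6, ω, (5−α)/2}, where ω and α are the matrix multiplication exponent and its dual exponent. We suppress o(1) terms in these exponents. The recent bounds ω≤9/4 [Ope26] and α≥1/2 [Uzn26] give ω₀≤9/4.

Better sparsifiers cannot remove the factor ε⁻². A reweighted set of rows that preserves ‖Ax‖₁ to within 1±ε needs Ω(d/ε²) rows in the worst case, already for graph cuts [ACK+16]. For fixed p∈(1,2], Jambulapati, Lee, Liu and Sidford [JLLS24] avoid this cost for ℓ_p regression by iterative refinement. That argument uses the strict convexity of |t|^p and does not cover p=1.

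### New results

A **local instance** consists of B∈ℝ^{M×d}, β∈[−1,1]^M and η∈(0,1). A solution is a vector ĥ such that

$$\|B\hat h-\beta\|_1\le\|Bh-\beta\|_1+\eta\quad\text{for every } h \text{ with } \|Bh\|_1\le1 .$$

In particular, solving the ℓ₁ regression problem (B,β) to additive error η solves the local instance.

**Theorem 1 (reduction).** Let J be an integer with 1≤J≤⌈log₂log₂N⌉+1. A (1+ε)-approximate solution can be computed whp by solving a sequence of O(log N)^J local instances, each with

$$M=O\big(d\,\varepsilon^{-1-1/(2^J-1)}\log^7N\big)\ \text{ rows and }\ \eta=\Omega(\varepsilon/\log^3N).$$

In each instance, all rows but one are rescaled rows of A. Preprocessing takes time Õ(nnz(A)+d^ω), and each instance is built in time Õ(nnz(A)+nnz(B)).

For J=1,2,3,… the exponent of 1/ε is 2, 4/3, 8/7, ….

**Theorem 2 (running times).** Fix δ∈(0,1). A (1+ε)-approximate solution can be computed whp within each of the following times:

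(a) Õ(nnz(A) + d^{2.5} + d²/ε^{1+δ});

(b) Õ(nnz(A) + d^{2.5} + s·d^{1.5}/ε^{1+δ}), if each row of A has at most s nonzeros;

(c) Õ(nnz(A) + (d/ε)^δ·(d^{ω₀}/ε + d²/ε²)).

Bounds (a) and (b) also hold with δ=0 at the price of an overall factor exp(O((log log N)²)).

For ε=d^{-e} and general A, the table gives the exponent of d in the term added to nnz(A). The last column omits an arbitrarily small constant.

| Range of e | [DLS18] | Best previous | Theorem 2 |
|---|---|---|---|
| 0 to 1/18 | 5/2+2e | 9/4+9e/2 | 9/4+e |
| 1/18 to 1/4 | 5/2+2e | 5/2 | 9/4+e |
| 1/4 to 1/2 | 5/2+2e | 2+2e | 5/2 |
| at least 1/2 | 5/2+2e | 2+2e | 2+e |

This term improves polynomially on the best previous one for every e>0 except e=1/4, where the two tie. Bounds (a) and (b) help when nnz(A)≪nd. For example, take n=d^{2.5}, s=O(1) and ε=d^{-0.9}. The previous methods take time Õ(d³) at best, while (b) is nearly linear in the input size. Bound (c) also helps for dense matrices.

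### The idea

Suppose we have an *anchor* point whose gradient has size λ′ in the norm dual to ‖A·‖₁. We compute the linearization of the objective at the anchor exactly, and sample only the remainder. The remainder is a sum of nonnegative terms, and near the optimum it has relative size about λ′. A sample of Õ(κd) rows therefore gives accuracy λ≈√(λ′/κ). The fixed point of this map is 1/κ, whereas plain sampling gives 1/√κ.

We cannot iterate this directly, because a point of nearly optimal value can have a large gradient. To convert value accuracy into gradient accuracy, we solve O(log N) regularized problems at geometrically shrinking scales. Each needs its own, less accurate, anchor, which we find recursively. The recursion is shallow because each level replaces κλ by its square root.

The ingredients have precedents. Sampling a remainder is the control variate of SVRG [JZ13]. Recursive regularization to make gradients small is due to Allen-Zhu [All18]; see also [FSS+19]. The covering bound in Section 3 goes back to [BLM89], and we prove it by Maurey's empirical method, iterating over scales as in [JLLS24]. Munteanu and Omlor [MO24] prove a related sampling bound for asymmetric losses. What is new is the recursion of Section 4 and the bounds that follow from it.

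## 2. Results we use

**(T1) Lewis weights** [CP15]. There are weights w_i>0 with Σw_i=d and w_i²=a_iᵀV⁻¹a_i, where V=Σ_j a_ja_jᵀ/w_j. Constant-factor approximations to them can be computed whp in time Õ(nnz(A)+d^ω). We thus have a probability vector q with q_i≥w_i/(C₀d), for an absolute constant C₀.

**(T2) Least squares** [CW13, NN13]. A 2-approximate minimizer of ‖Ax−b‖₂ can be computed in time Õ(nnz(A)+d^ω).

**(T3)** [BLL+21, Theorem 1.2]. If the entries of B∈ℝ^{M×d} and β are at most W in absolute value, then ‖Bh−β‖₁ can be minimized to additive error η in time Õ((Md+d^{2.5})log(W/η)).

**(T4)** [LS15, Section 7.2]. The function ‖Bh−β‖₁ can be minimized to additive error ζ‖β‖₁ in time Õ(√d(nnz(B)+d²)log(1/ζ)).

**(T5)** [JLLS24, Theorem 1.2]. For fixed p∈(1,2], the function ‖Bh−β‖_p^p can be minimized to within a factor 1+ζ in time (nnz(B)+d^{ω₀})·polylog(Md/ζ).

Each of (T2)–(T5) succeeds whp if we repeat it O(log N) times and keep the best answer. Theorem 1 uses only (T1) and (T2). Below, C denotes a sufficiently large constant that may change between statements.

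## 3. Sampling sums of nonnegative Lipschitz terms

Define ‖h‖_w=max_i |a_iᵀh|/w_i and T={h : ‖Ah‖₁≤1}.

**Lemma 3.** We have ‖h‖_w≤‖Ah‖₁ for all h. For each integer k≥0, the set T can be partitioned into at most exp(C2^k log²N) sets of ‖·‖_w-diameter at most 2^{1−k}.

*Proof.* Let K be the n×n matrix with K_{ij}=a_iᵀV⁻¹a_j/(w_iw_j). Cauchy–Schwarz and the definition of V give

$$|K_{ij}|\le1,\qquad \sum_jw_jK_{ij}^2=1,\qquad (KAh)_i=a_i^\top h/w_i .$$

Hence ‖h‖_w=‖KAh‖_∞≤‖Ah‖₁. This also settles the case k=0.

Now let a nonempty subset of T have diameter at most t. We split it into exp(O(log²N)/t) sets of diameter at most t/2. Doing so successively for t=2,1,…,2^{2−k} proves the lemma.

Fix h₀ in the subset. For h in the subset, put y=A(h−h₀). Then ‖y‖₁≤2 and |y_j|≤tw_j. Let Δ=t/(35 ln(8n)). Round each y_j independently and without bias to one of the two adjacent multiples of Δ, obtaining ỹ. Then

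$$\mathbb E|\tilde y_j|=|y_j|,\qquad \operatorname{Var}\tilde y_j\le\Delta|y_j|\le\Delta tw_j .$$

So (K(ỹ−y))_i is a sum of independent centered terms, each at most Δ in absolute value, with total variance at most Δt. Bernstein's inequality gives

$$\Pr\big[\,|(K(\tilde y-y))_i|>t/4\,\big]\le 2e^{-t/(35\Delta)}=\frac1{4n}.$$

Markov's inequality gives Pr[‖ỹ‖₁>4]≤1/2. Therefore some ỹ∈Δℤⁿ satisfies both ‖ỹ‖₁≤4 and ‖K(ỹ−y)‖_∞≤t/4. Label h by such a vector.

There are at most (2n+1)^{4/Δ}=exp(O(log²N)/t) labels. Two points with the same label are within t/2 of each other in ‖·‖_w. ∎

**Lemma 4.** Let ξ be a real random variable. For each i and each value of ξ, let ψ_{i,ξ}:ℝ→[0,∞) be 2-Lipschitz with ψ_{i,ξ}(0)=0. Let 𝒮 consist of m≤N^{10} independent pairs (i,ξ), where i∼q is independent of ξ. Define

$$D(h)=\sum_i\mathbb E_\xi\,\psi_{i,\xi}(a_i^\top h),\qquad \hat D(h)=\sum_{(i,\xi)\in\mathcal S}\frac{\psi_{i,\xi}(a_i^\top h)}{mq_i}.$$

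Fix r,v>0. Then whp every h with ‖Ah‖₁≤r and D(h)≤v satisfies

$$|\hat D(h)-D(h)|\le C\Big(\sqrt{\frac{vrd}{m}}\,\log^2N+\frac{rd}{m}\log^3N\Big).$$

*Proof.* Let U be the set of such h. It contains 0. For k≥1, scale the k-th partition of Lemma 3 by r, and choose a representative in U from each cell that meets U. For h∈U, let h_k be the representative of its cell, and put h₀=0. Then ‖h−h_k‖_w≤2^{1−k}r for all k≥0.

For one random pair (i,ξ), let X_h=ψ_{i,ξ}(a_iᵀh)/q_i. Then X_h≥0, its mean is D(h), and

$$|X_h-X_{h'}|\le 2C_0d\,\|h-h'\|_w. \tag{1}$$

Thus the increment Y=X_{h_k}−X_{h_{k−1}} satisfies |Y|≤B_k, where B_k=12C₀dr2^{−k}. Both representatives lie in U, so nonnegativity gives

$$\mathbb EY^2\le B_k\,\mathbb E\,(X_{h_k}+X_{h_{k-1}})\le2vB_k .$$

There are exp(O(2^k log²N)) possible pairs (h_k,h_{k−1}). Let t_k be a sufficiently large constant times 2^k log²N. By Bernstein's inequality and a union bound, with probability at least 1−exp(−log²N) the empirical mean of every level-k increment is within

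$$O\Big(\sqrt{\frac{vB_kt_k}{m}}+\frac{B_kt_k}{m}\Big)=O\Big(\sqrt{\frac{vrd}m}\log N+\frac{rd}m\log^2N\Big)$$

of its expectation. Sum this over 1≤k≤k*, where k*=⌈log₂m⌉=O(log N). By (1), passing from h_{k*} to h changes D and D̂ by O(rd/m). ∎

Apply Lemma 4 with ψ_{i,ξ}(t)=|t|, r=v=1 and O(d log⁴N) samples, so that the error is at most 1/3. Multiply the weighted sampled rows by 3/2 and call the resulting matrix A₀. By homogeneity, whp the norm **‖h‖:=‖A₀h‖₁** satisfies

$$\|Ah\|_1\le\|h\|\le2\|Ah\|_1\qquad\text{for all }h. \tag{2}$$

We fix this norm from now on.

## 4. Proof of Theorem 1

### 4.1 Setup

By (T2), compute x_init with f(x_init)≤2√n·OPT. If f(x_init)=0, return it. Otherwise rescale b and x_init so that f(x_init)=1. Then OPT≥1/(2√n).

Set

$$L=\lceil20\log_2N\rceil,\qquad \tau=N^{-3},\qquad \lambda=\frac{\varepsilon}{20L},\qquad \kappa=\lambda^{-1-1/(2^J-1)},$$

$$\lambda_j=\kappa^{-(1-2^{-j})}\ \ (0\le j\le J),\qquad m=\lceil C\kappa d\log^5N\rceil,\qquad \eta=\frac{\lambda}{40(JL+5)} .$$

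These parameters satisfy

$$1=\lambda_0>\lambda_1>\dots>\lambda_J=\lambda\ge N^{-2},\qquad \lambda_{j-1}=\kappa\lambda_j^2,\qquad\lambda_j\ge1/\kappa . \tag{3}$$

**Smoothing.** Let ξ be uniform on [−τ,τ], and define

$$\varphi_\tau(t)=\mathbb E|t+\xi|,\qquad F(x)=\sum_i\varphi_\tau(a_i^\top x-b_i).$$

We have |t|≤φ_τ(t)≤|t|+τ/2. The derivative φ_τ′(t)=𝔼 sgn(t+ξ) is t/τ clipped to [−1,1]. Hence f≤F≤f+nτ/2, and ∇F can be evaluated in time O(nnz(A)). Using ‖Ah‖₂≤‖Ah‖₁≤‖h‖, the remainder

$$D_z(h)=F(z+h)-F(z)-\nabla F(z)^\top h$$

satisfies

$$0\le D_z(h)\le\min\{2\|h\|,\ \|h\|^2/(2\tau)\}. \tag{4}$$

**The sampled model.** Given an anchor z, put y_{i,ξ}=a_iᵀz−b_i+ξ and

$$\psi_{i,\xi}(t)=|y_{i,\xi}+t|-|y_{i,\xi}|-\operatorname{sgn}(y_{i,\xi})\,t .$$

These functions are convex and satisfy the hypotheses of Lemma 4, with D=D_z. For a sample 𝒮 of size m, define the convex function

$$\hat F(z+h)=F(z)+\nabla F(z)^\top h+\hat D(h).$$

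Its error F̂(z+h)−F(z+h) equals D̂(h)−D_z(h). Up to an additive constant, F̂(z+h) equals

$$c^\top h+\sum_{(i,\xi)\in\mathcal S}\frac{|a_i^\top h+y_{i,\xi}|}{mq_i},\qquad\text{where}\quad c=\nabla F(z)-\sum_{(i,\xi)\in\mathcal S}\frac{\operatorname{sgn}(y_{i,\xi})\,a_i}{mq_i}. \tag{5}$$

The next lemma turns such an objective into a local instance.

**Lemma 5.** Let g(h)=cᵀh+‖B′h−β′‖₁ and ρ>0. Solving one local instance, whose rows are cᵀ/ρ and the rows of B′/ρ, gives ĥ such that g(ĥ)≤g(h)+ηρ whenever |cᵀh|+‖B′h‖₁≤ρ.

*Proof.* For a scalar u, let ū be u clipped to [−ρ,ρ]. For every t,

$$|t-u|-|u|\le|t-\bar u|-|\bar u|,\qquad t\le|t+\rho|-\rho,$$

and both are equalities when |t|≤ρ. Let B be B′ with the row cᵀ appended. Let β be the clipped β′ with the entry −ρ appended. Then g(h)−g(0)≤‖Bh−β‖₁−‖β‖₁ for all h, with equality when ‖Bh‖₁≤ρ. So any solution of the local instance (B/ρ, β/ρ, η) has the required property. ∎

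### 4.2 The recursion

Call (R,x₀,Γ) **admissible at level j** if:

- R is a sum of at most (J−j)L functions of the form μ‖·−u‖ with 0<μ≤1;
- 0<Γ≤2, and the function G=F+R satisfies G(x₀)≤inf G+Γ.

**Procedure Refine_j(R,x₀,Γ).** If j=0, return x₀. Otherwise put R₀=R and Γ_k=2^{−k}Γ. For k=0,…,L−1:

1. Compute the anchor z=Refine_{j−1}(R_k,x_k,Γ_k).
2. Set R_{k+1}=R_k+λ_j‖·−x_k‖ and r=4Γ_k/λ_j.
3. Draw a fresh sample of size m and form the model F̂ at z.
4. Apply Lemma 5 with ρ=(JL+5)r to the function h↦(F̂+R_{k+1})(z+h). Set x_{k+1}=z+ĥ.

Return x_L.

By (5) and the definition of ‖·‖, the function in step 4 has the form required by Lemma 5, up to a constant. The regularizers added inside a recursive call are discarded when that call returns.

**Lemma 6.** Let 1≤j≤J, and let (R,x₀,Γ) be admissible at level j. Then whp the output x̄ of Refine_j satisfies

$$\|\bar x-x_0\|\le2\Gamma/\lambda_j, \tag{6}$$

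$$G(\bar x)\le G(x)+L\lambda_j\|x-\bar x\|+2^{-L}\Gamma\qquad\text{for all }x. \tag{7}$$

*Proof.* Call one execution of steps 2–4 a *round*. Including recursive calls, there are L+L²+…+L^j≤2L^J≤N rounds. Each round uses one solver call and two applications of Lemma 4, whose functions and parameters are fixed before that round's sample is drawn. By a union bound over rounds, we may assume that all of them succeed.

We use induction on j. Write G_k=F+R_k. We show by an inner induction on k that

$$G_k(x_k)\le\inf G_k+\Gamma_k. \tag{8}$$

For k=0 this is admissibility. Assume it for some k<L. Then the call in step 1 is admissible at level j−1.

Let H=G_{k+1}. This function is continuous and coercive, so it has a minimizer x°. Define

$$U=\{x:H(x)\le H(x^\circ)+\Gamma_k/2\}.$$

We must show that x_{k+1}∈U.

*Step A: U is close to the anchor.* Let x∈U. Since H(x°)≤H(x_k)=G_k(x_k), inequality (8) gives

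$$G_k(x)+\lambda_j\|x-x_k\|\le\inf G_k+\tfrac32\Gamma_k .$$

Hence ‖x−x_k‖≤3Γ_k/(2λ_j). Also ‖z−x_k‖≤2Γ_k/λ_j. This is trivial for j=1, and for j>1 it follows from (6) at level j−1. Writing h=x−z, we obtain

$$\|h\|\le r,\qquad G_k(x)-G_k(z)\le\tfrac32\Gamma_k. \tag{9}$$

*Step B: the remainder is small on U.* We claim that every such h satisfies

$$D_z(h)\le v:=2L\lambda_{j-1}r. \tag{10}$$

For j=1 this follows from (4), since λ₀=1. For j>1, let θ=2^{−L/2}≤N^{−10}. Inequality (7) for the recursive call, at the point z+θh, gives

$$G_k(z+\theta h)-G_k(z)\ge-\theta L\lambda_{j-1}r-\theta^2\Gamma_k .$$

On the other hand, (4) and the convexity of R_k give

$$\begin{aligned}G_k(z+\theta h)-G_k(z)&\le\theta\,\nabla F(z)^\top h+\frac{\theta^2r^2}{2\tau}+\theta\big(R_k(x)-R_k(z)\big)\\&=\theta\big(G_k(x)-G_k(z)-D_z(h)\big)+\frac{\theta^2r^2}{2\tau}.\end{aligned}$$

Combine the two inequalities, divide by θ and use (9):

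$$D_z(h)\le\tfrac32\Gamma_k+L\lambda_{j-1}r+\theta\Gamma_k+\frac{\theta r^2}{2\tau}.$$

The last term equals 8θΓ_k²/(τλ_j²), which is at most 16N^{−3}Γ_k≤Γ_k. So D_z(h)≤4Γ_k+Lλ_{j−1}r. Since 4Γ_k=λ_jr≤Lλ_{j−1}r, this proves (10).

*Step C: the model is accurate on U.* By (3),

$$vr=32L\,\Gamma_k^2\,\lambda_{j-1}/\lambda_j^2=32L\kappa\,\Gamma_k^2,\qquad r\le4\kappa\Gamma_k .$$

Put Ĥ=F̂+R_{k+1}. Apply Lemma 4, using (2), (9) and (10). If the constant in m is large enough, then for all x∈U,

$$|\hat H(x)-H(x)|\le O\Big(\sqrt{\frac{L\kappa d}{m}}\log^2N+\frac{\kappa d}m\log^3N\Big)\Gamma_k\le\frac{\Gamma_k}{10}. \tag{11}$$

*Step D: the computed point lies in U.* Let h°=x°−z, so that ‖h°‖≤r. We check that h° satisfies the size condition of Lemma 5.

- Lemma 4, with ψ_{i,ξ}(t)=|t| and both parameters equal to r, gives Σ_𝒮|a_iᵀh°|/(mq_i)≤2r.
- Since |∇F(z)ᵀh°|≤‖Ah°‖₁≤r, formula (5) then gives |cᵀh°|≤3r.
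- R_{k+1} has at most JL terms, and the rows of each contribute at most ‖h°‖≤r.

The total is at most ρ. Also ηρ=λr/40≤Γ_k/10. Lemma 5 therefore gives

$$\hat H(x_{k+1})\le\hat H(x^\circ)+\Gamma_k/10 .$$

Suppose that x_{k+1}∉U. Then the segment from x° to x_{k+1} contains a point x′ with H(x′)=H(x°)+Γ_k/2. This point lies in U, so (11) gives Ĥ(x′)≥H(x°)+0.4Γ_k. But convexity of Ĥ and (11) give

$$\hat H(x')\le\max\{\hat H(x^\circ),\hat H(x_{k+1})\}\le H(x^\circ)+0.2\,\Gamma_k .$$

This contradiction proves (8) for k+1.

*Conclusion.* By (8),

$$G_{k+1}(x_{k+1})\le G_{k+1}(x_k)+\Gamma_{k+1}=G_k(x_k)+\Gamma_{k+1}.$$

Summing over k gives

$$G(x_L)+\lambda_j\|x_L-x_0\|\le G_L(x_L)\le G(x_0)+\Gamma\le\inf G+2\Gamma,$$

which implies (6). The function G_L−G is Lλ_j-Lipschitz in ‖·‖, so (8) at k=L implies (7). ∎

### 4.3 Finishing the proof

We have F≥0 and F(x_init)≤2, so (0,x_init,2) is admissible at level J. Return x̄=Refine_J(0,x_init,2).

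Let x* minimize f. By (2), ‖x̄−x*‖≤2(f(x̄)+OPT). Since Lλ_J=ε/20, inequality (7) at x* gives

$$f(\bar x)\le F(\bar x)\le \mathrm{OPT}+\frac{n\tau}2+2^{1-L}+\frac\varepsilon{10}\big(f(\bar x)+\mathrm{OPT}\big).$$

Here nτ/2+2^{1−L}≤ε/N²≤ε·OPT/10. Therefore

$$f(\bar x)\le\frac{1+\varepsilon/5}{1-\varepsilon/10}\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}.$$

There are at most 2L^J rounds. Each computes one gradient of F and builds one local instance with m+O(JLd log⁴N)+1 rows. Every row except cᵀ is a rescaled row of A. Finally, κ≤(20L)²ε^{−1−1/(2^J−1)}, which gives the stated bound on M. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

**Parts (a) and (b).** Choose a constant J with 1/(2^J−1)≤δ. Theorem 1 produces Õ(1) instances with M=Õ(d/ε^{1+δ}) rows.

For (a), rescale the variable so that the entries of B are at most 1 in absolute value, and apply (T3). Each instance costs Õ(Md+d^{2.5}).

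For (b), note that nnz(B)≤Ms+d and ‖β‖₁≤M. Apply (T4) with ζ=η/M. Each instance costs Õ(√d·Ms+d^{2.5}).

For the statement with δ=0, take J=⌈log₂log₂N⌉+1. Then ε^{−1/(2^J−1)}≤2, and the number of instances is exp(O((log log N)²)).

**Part (c).** We solve the local instances by the Bregman gradient method for relatively smooth functions [BBT17, LFN18], implementing each step with (T5). The steps are inexact, so we give the full analysis.

**Lemma 7.** Fix γ∈(0,1]. A local instance can be solved whp in time

$$\tilde O\big(\eta^{-1}(M/\eta)^\gamma\,(Md+d^{\omega_0})\big),$$

where Õ also hides powers of log(M/η).

*Proof.* Put p=1+γ, σ=η/(2M) and Λ=σ^{−γ}/γ. On ℝ^M define

$$E(y)=\sum_i\varphi_\sigma(y_i),\qquad \Psi(y)=\frac\Lambda p\|y\|_p^p .$$

Then ‖y‖₁≤E(y)≤‖y‖₁+η/4. Write D_Ψ(y′,y)=Ψ(y′)−Ψ(y)−∇Ψ(y)ᵀ(y′−y).

For 0<|t|≤σ, the second derivative of Λ|t|^p/p is at least 1/σ. Hence Ψ−E is convex. The function sgn(t)|t|^γ is γ-Hölder with constant 2, so

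$$D_\Psi(y',y)\le2\Lambda\|y'-y\|_p^p\le2\Lambda\|y'-y\|_1^p. \tag{12}$$

*The iteration.* Work in the affine space Y={Bh−β : h∈ℝ^d}, starting from y₀=−β. Let I=⌈8Λ/η⌉. Let ν=(η/(2M))^{C_γ}, where the constant C_γ is large enough that

$$I\nu\le\eta/4,\qquad \nu':=\sqrt\nu+32\Lambda M^2\nu^{\gamma/2}\le\eta/4 .$$

For 0≤k<I, choose y_{k+1}∈Y that minimizes

$$Q_k(y)=E(y_k)+\nabla E(y_k)^\top(y-y_k)+D_\Psi(y,y_k)$$

over Y to additive error ν. Convexity of Ψ−E gives Q_k≥E. Thus E(y_{k+1})≤Q_k(y_k)+ν=E(y_k)+ν, and all iterates satisfy ‖y_k‖₁≤E(y_k)≤M+1.

*Convergence.* Let y*=Bh−β with ‖Bh‖₁≤1, and put u=y*−y_{k+1}. Then ‖u‖₁≤4M. The function Q_k−Ψ is affine. So approximate optimality and (12) give, for θ=√ν,

$$-\nu\le Q_k(y_{k+1}+\theta u)-Q_k(y_{k+1})\le\theta\,\nabla Q_k(y_{k+1})^\top u+32\Lambda M^2\theta^p .$$

Hence ∇Q_k(y_{k+1})ᵀu≥−ν′. By convexity of E,

$$\begin{aligned}E(y^*)+D_\Psi(y^*,y_k)\ \ge\ Q_k(y^*)&=Q_k(y_{k+1})+\nabla Q_k(y_{k+1})^\top u+D_\Psi(y^*,y_{k+1})\\&\ge E(y_{k+1})-\nu'+D_\Psi(y^*,y_{k+1}).\end{aligned}$$

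Sum over k and use D_Ψ(y*,y₀)≤2Λ. This gives

$$\min_k\|y_k\|_1\le E(y^*)+2\Lambda/I+\nu'\le\|y^*\|_1+\eta .$$

So the best iterate solves the local instance.

*Implementing a step.* Up to a constant, Q_k(Bh−β)/Λ equals

$$g^\top h+\tfrac1p\|Bh-\beta\|_p^p,\qquad g=B^\top\big(\nabla E(y_k)-\nabla\Psi(y_k)\big)/\Lambda .$$

Its exact minimizer h⁺ satisfies E(Bh⁺−β)≤E(y_k)≤M+1, so ‖Bh⁺‖₁≤3M. The entries of (∇E(y_k)−∇Ψ(y_k))/Λ are at most 3M in absolute value. Hence |gᵀh⁺|≤9M².

For Z>0 and any real t, the scalar case of (12) reads

$$0\le\tfrac1p|Z+Z^{-\gamma}t|^p-\tfrac1pZ^p-t\le2|Z^{-\gamma}t|^p .$$

Choose Z=(2M/η)^{O_γ(1)} so that the right side is at most ν/(2Λ) whenever |t|≤9M². Replace the linear term gᵀh by (|Z+Z^{−γ}gᵀh|^p−Z^p)/p. This never decreases the objective, and it increases the value at h⁺ by at most ν/(2Λ). It therefore suffices to minimize

$$\|Bh-\beta\|_p^p+|Z+Z^{-\gamma}g^\top h|^p$$

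to additive error ν/(2Λ).

This is an ℓ_p regression problem with M+1 rows. Its optimum is at most M+Z^p, by taking h=0. So relative accuracy (η/(2M))^{O_γ(1)} suffices, and (T5) takes time Õ(Md+d^{ω₀}). There are I=O_γ(η^{−1}(M/η)^γ) steps. ∎

To prove (c), put γ=δ/4 and choose a constant J with 1/(2^J−1)≤γ. Then M=Õ(d/ε^{1+γ}) and 1/η=Õ(1/ε), so (M/η)^γ=Õ((d/ε)^{3γ}). By Lemma 7, the Õ(1) instances of Theorem 1 cost

$$\tilde O\big((d/\varepsilon)^{3\gamma}\,\varepsilon^{-1}(d^2\varepsilon^{-1-\gamma}+d^{\omega_0})\big)$$

in total, which is within the claimed bound. ∎

## 6. The exponent 1 is optimal for few passes

After preprocessing, our reduction needs one pass over the input per round. The next result shows that no algorithm with polylogarithmically many passes can work with poly(d)·ε^{−a} bits of memory for a fixed a<1. It limits this kind of reduction, and is not a lower bound on running time.

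**Proposition 8.** Suppose a randomized algorithm makes P passes over the rows (a_i,b_i), uses S bits of memory, and returns a (1+ε)-approximate solution with probability at least 2/3. Then, already in dimension d=O(P³log(1/ε)),

$$S\ge\Omega\big(1/(\varepsilon P^4)\big)-O(\log(1/\varepsilon)).$$

*Proof.* We reduce from pointer chasing. Alice and Bob each hold a map [t]→[t]. Let π_l be Alice's map for even l and Bob's map for odd l. Put u₀=1 and u_{l+1}=π_l(u_l). Nisan and Wigderson [NW93] proved that computing u_k with error at most 1/3, using k messages of which Bob sends the first, requires Ω(t/k²−k log t) bits.

Take k=2P and t=⌊c/(εk)⌋ for a small constant c>0. We may assume t≥k², since otherwise the claim is vacuous.

Put γ=1/(20k). By Hoeffding's inequality, for some d₀=O(k²log t) there are unit vectors v₁,…,v_t∈{±d₀^{−1/2}}^{d₀} with |⟨v_u,v_{u′}⟩|≤γ whenever u≠u′. On variables x₀,…,x_k∈ℝ^{d₀}, consider these interval constraints:

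- ⟨v₁,x₀⟩=1;
- ⟨v_{π_l(u)},x_{l+1}⟩−⟨v_u,x_l⟩∈[−2γ,2] for all l<k and u∈[t];
- every coordinate of every x_l lies in [−d₀^{−1/2},d₀^{−1/2}].

The choice x_l=v_{u_l} satisfies all of them. Encode each constraint y∈[α₁,α₂] by two regression rows, using

$$|y-\alpha_1|+|y-\alpha_2|=(\alpha_2-\alpha_1)+2\operatorname{dist}(y,[\alpha_1,\alpha_2]).$$

Then OPT is the sum of the interval lengths, which is at most 3kt+2(k+1)√d₀=O(kt). For c small enough, a (1+ε)-approximate solution violates the constraints by at most 1/20 in total.

Summing the constraints along the path u₀,…,u_k gives ⟨v_{u_k},x_k⟩≥1−2γk−1/20=0.85. The coordinate constraints give ‖x_k‖₂≤1.05. No other u can satisfy ⟨v_u,x_k⟩≥0.85, because 1.05·√(2+2γ)<1.7. So the solution determines u_k.

Stream Bob's rows first, followed by all the others. The players simulate P passes with 2P−1 messages of S bits each, and Alice then announces u_k. Thus kS+⌈log₂t⌉=Ω(t/k²−k log t), which gives the claim. ∎

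We have not removed the term d^{2.5} for d^{−1/2}≤ε≤d^{−1/4}. By Theorem 1, a solver for dense M×d instances in time Õ(Md+d^ω) would give time Õ(nnz(A)+d^ω+d²/ε^{1+δ}) for all ε.
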